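\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nonlinear div--curl systems with measure data]{Existence of very weak solutions to nonlinear div--curl systems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the system $\curl H=J$, $\Div S(x,H)=0$ of nonlinear magnetostatics in $\R^n$, $n\ge3$, for every closed finite measure $J$. The law $S$ is monotone, has $p$-growth with $\frac n{n-1}<p\le 2$, and is merely measurable in $x$. The solution satisfies the Bourgain--Brezis inequality in its optimal Lorentz form. This persists for $p$ slightly above $2$, depending on the ellipticity, but for each $p>2$ there is a law for which the inequality fails. For $p\le2$ and under stronger monotonicity we also prove uniqueness and continuity with respect to weak convergence of $J$. The proofs rest on energy estimates with weights built from the Littlewood--Paley pieces of the Biot--Savart field.
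\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$ and let $S:\R^n\times\R^n\to\R^n$ be a Carath\'eodory map. We look for a field $H:\R^n\to\R^n$ such that
\begin{equation}\label{EQ}
\begin{aligned}
\curl H&=J&&\text{in }\R^n,\\
\Div S(\cdot,H)&=0&&\text{in }\R^n,
\end{aligned}
\end{equation}
where $(\curl H)_{ij}=\partial_iH_j-\partial_jH_i$. The datum belongs to the space $\Jcal$ of finite antisymmetric matrix valued measures that satisfy the necessary condition $\partial_iJ_{jk}+\partial_jJ_{ki}+\partial_kJ_{ij}=0$. Its total variation is denoted by $\|J\|$. We suppose that for some $p>1$ and $\Lambda\ge1$, almost every $x$ and all $\xi,\zeta\in\R^n$,
\begin{align}
S(x,\xi)\cdot\xi&\ge\Lambda^{-1}|\xi|^p&&\text{(coercivity)},\label{A1}\\
|S(x,\xi)|&\le\Lambda|\xi|^{p-1}&&\text{(growth)},\label{A2}\\
(S(x,\xi)-S(x,\zeta))\cdot(\xi-\zeta)&\ge0&&\text{(monotonicity)}.\label{A3}
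\end{align}
For $n=3$ these are the equations of magnetostatics in a nonlinear heterogeneous medium, and $J$ is a divergence free current, possibly carried by wires. The model law is $S(x,\xi)=a(x)^{1-p}|\xi|^{p-2}\xi$ with $a$ and $1/a$ positive and bounded. In terms of a vector potential $V$ of $S(\cdot,H)$ it gives the $p'$-curl system
\begin{equation}\label{PC}
\curl\big(a(x)|\curl V|^{p'-2}\curl V\big)=J\qquad\text{in }\R^3 .
\end{equation}

Let $F$ be the Biot--Savart field of $J$, that is, the decaying solution of \eqref{EQ} for $S(x,\xi)=\xi$. By the theory of monotone operators, \eqref{EQ} has an \emph{energy solution} $H\in L^p$ exactly when $F\in L^p$. With $n'=\frac n{n-1}$, Bourgain and Brezis \cite{BB} proved that
\begin{equation}\label{BBineq}
\|F\|_{L^{n'}}\le c\|J\|,
\end{equation}
and Hernandez and Spector \cite{HS} improved $L^{n'}$ to the Lorentz space $L^{n',1}$. Thus \eqref{EQ} is always solvable for $p=n'$. For $p>n'$ there is in general no energy solution; a single circular wire in $\R^3$ already has infinite energy for $p=2$. This leads to the following problem.

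\smallskip
\emph{Q: Let $p>n'$. Is \eqref{EQ} solvable for every $J\in\Jcal$, and does the Bourgain--Brezis inequality survive the passage to a rough nonlinear medium?}
\smallskip

Each of the two natural reductions meets an obstacle. The substitution $H=\nabla u+F$ gives a scalar equation whose datum lies far below the duality exponent, and by the examples of Meyers \cite{Me} and Serrin \cite{Se} there is no $L^q$ theory in that range. In \eqref{PC} the datum is a measure, but the curl of a truncation of $V$ is not controlled by $\curl V$. Nevertheless the answer is positive up to $p=2$ for all laws, and a little further for each fixed ellipticity constant.

\begin{theorem}\label{T1}
There is $\epsilon=\epsilon(n,\Lambda)>0$ with the following property. Let $n'<p<2+\epsilon$ and let $S$ satisfy \eqref{A1}--\eqref{A3}. Then for every $J\in\Jcal$ the system \eqref{EQ} has a distributional solution with
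\begin{equation}\label{main}
\|H\|_{L^{n',1}(\R^n)}\le c(n,p,\Lambda)\,\|J\|.
\end{equation}
Moreover, every energy solution satisfies \eqref{main}.
\end{theorem}

The Lorentz space is optimal already for $S(x,\xi)=\xi$, see \cite{HRS}. The threshold $p=2$ is optimal as well: beyond it the size of the current gives no control of the field.

\begin{theorem}\label{T2}
For every $p>2$ there is a strictly monotone law $S$ satisfying \eqref{A1}--\eqref{A3} for some $\Lambda$, and there are $J^k\in\Jcal$ supported in the closed unit ball with $\|J^k\|\to0$, whose energy solutions satisfy $|H^k|\to\infty$ almost everywhere.
\end{theorem}

We now describe the earlier work. For scalar equations with measure data, existence is due to Boccardo and Gallou\"et \cite{BG}. Uniqueness was proved in \cite{B6} for integrable data, and recently in \cite{DKM,Ha} for general measures and operators of $p$-Laplacian type. This theory rests on truncation of the solution. It extends to systems with a sign condition or with Uhlenbeck structure, where vectorial truncations can be used \cite{DHM,KM}. Without such structure, solutions are known for asymptotically linear systems with continuous limiting coefficients \cite{BDS}, and for general monotone systems when the integrability of the datum is close to the natural one \cite{BS}; see \cite{IS} for earlier a priori estimates. For \eqref{EQ}, results of the last kind concern only $p$ in a neighbourhood of $n'$ whose size depends on $\Lambda$.

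For curl systems, the energy theory of ferromagnetic materials in $\R^3$ can be found in \cite{DFR}, and regularity for data in the energy class in \cite{KK,Si}. For linear laws, H\"older estimates as in \cite{KK} allow one to treat measures by duality. To our knowledge Q was open for nonlinear laws with measurable coefficients, even for \eqref{PC}.

As in \cite{BDS,BS}, we restore the duality between $H$ and $S(\cdot,H)$ by a weight that depends on the datum. The weights in those papers are negative powers of a maximal function, and for measurable coefficients only small powers are allowed. Our main observation is that much stronger weights are allowed if they have some smoothness, and that the condition $J\in\Jcal$ provides exactly enough of it. We use two classes. For $0<\delta<1$ we call a continuous, piecewise $C^1$ function $\phi:(0,\infty)\to(0,\infty)$ \emph{$\delta$-admissible} if $\lambda^\delta\phi(\lambda)$ is nonincreasing and $\lambda^{1-\delta}\phi(\lambda)$ is nondecreasing. Further, let $\alpha=\alpha(n,\Lambda)\in(0,\frac12]$ be the De Giorgi exponent in \eqref{DG} below. We denote by $\Wcal$ the set of nonzero, locally integrable functions of the form
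\[
W(x)=\tau+\int|x-y|^{-\beta}\dd\nu(y),\qquad \beta:=n-2+\alpha,
\]
where $\tau\ge0$ and $\nu$ is a nonnegative measure.

\begin{theorem}\label{T3}
Let $S$ satisfy \eqref{A1}--\eqref{A2}. Let $\nabla u$ and $F$ be any fields in $L^p$ such that $H=\nabla u+F$ satisfies $\Div S(\cdot,H)=0$.
\begin{enumerate}
\item[(a)] If $\phi$ is $\delta$-admissible and $0<w\in W^{1,1}_{\rm loc}$, then
\begin{equation}\label{apri1}
\int|H|^p\phi(|u|+w)\dx\le c(p,\Lambda,\delta)\int\big(|F|^p+|\nabla w|^p\big)\phi(w)\dx .
\end{equation}
\item[(b)] If $2\le p<2+\epsilon(n,\Lambda)$ and $W\in\Wcal$, then
\begin{equation}\label{apri2}
\int|H|^pW^{1-p}\dx\le c(n,\Lambda)\int|F|^pW^{1-p}\dx .
\end{equation}
\end{enumerate}
\end{theorem}

These estimates also give a uniqueness class. For $n'<p<2$ put
\begin{equation}\label{gamma}
\gamma=\gamma(p):=\frac{(n-1)p-n}{n-2},\qquad s:=p-\gamma=\frac{n-p}{n-2}.
\end{equation}
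The condition $n'<p<2$ says precisely that $0<\gamma<1$, and it implies $s>1$. We set
\[
\Ecal(H):=\inf\Big\{\int\Big(\big(|H|^p+|\nabla v|^p\big)v^{-\gamma}+v^{\frac n{n-2}}\Big)\dx:\ 0<v\in W^{1,1}_{\rm loc}\Big\}.
\]
We say that $H$ has \emph{finite weighted energy} if $p<2$ and $\Ecal(H)<\infty$, or if $p\ge2$ and $\int|H|^pW^{1-p}\dx<\infty$ for some $W\in\Wcal$. This notion does not refer to $J$ or to an approximation procedure.

\begin{theorem}\label{T4}
Let $S$ satisfy \eqref{A1}--\eqref{A3} and one of the following conditions:
\begin{enumerate}
\item[(i)] $n'<p<2$, and \eqref{A3} is strict for $\xi\ne\zeta$;
\item[(ii)] $p=2$, $S(x,\cdot)$ is $\Lambda$-Lipschitz, and the left hand side of \eqref{A3} is at least $\Lambda^{-1}|\xi-\zeta|^2$.
\end{enumerate}
Then for every $J\in\Jcal$ there is exactly one distributional solution $H[J]$ of \eqref{EQ} with finite weighted energy. It equals the energy solution whenever the latter exists. If $J^k\rightharpoonup^*J$ in $\Jcal$, then $H[J^k]\to H[J]$ in $L^q_{\rm loc}$ for all $q<n'$.
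\end{theorem}

In particular, the field of a wire is the limit of the fields of thin conductors, whatever their cross sections are. Two points are left open. We do not prove uniqueness for $2<p<2+\epsilon$, and Theorem~\ref{T2} excludes a priori bounds but not distributional solutions as such.

Section~\ref{s2} fixes the notation and collects the linear tools. The weights are constructed in Section~\ref{s3}. Section~\ref{s4} contains the a priori estimates, Section~\ref{s5} the existence proof, Section~\ref{s6} the proof of Theorem~\ref{T4}, and Section~\ref{s7} the counterexample.

\section{Preliminary}\label{s2}

Integrals and function spaces are taken over $\R^n$ unless a domain is shown. The constant $c$ may depend on $n,p,\Lambda$, and $C$ may depend on further fixed quantities. We write $\|\cdot\|_r$ and $\|\cdot\|_{r,q}$ for Lebesgue and Lorentz norms. For H\"older's inequality and Riesz potentials in Lorentz spaces see \cite{ON}. Weak$^*$ convergence of measures refers to the duality with $C_0(\R^n)$.

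We denote by $M$ the centred maximal operator, by $\Qcal=\nabla\Delta^{-1}\Div$ the projection onto gradients, by $L^r_\omega$ the space $L^r(\omega\dx)$, and by $\Acal_r$ the Muckenhoupt class. The following facts can be found in \cite[Chapter~7]{Gr}. Let $1<r<\infty$. If $\omega\in\Acal_r$, then $\omega^{1-r'}\in\Acal_{r'}$, $L^r_\omega\subset L^1_{\rm loc}$, and $M$ and $\Qcal$ are bounded on $L^r_\omega$. If $\sigma\in\Acal_1$, then $\sigma^{1-r}\in\Acal_r$. If $0<Mv<\infty$ almost everywhere and $0<\theta<1$, then $(Mv)^\theta\in\Acal_1$. All bounds depend only on $n$, the exponents and the Muckenhoupt constants.

\begin{lemma}\label{test}
Let $1<r<\infty$ and $\omega\in\Acal_r$. If $Y\in L^r_\omega$ is divergence free and $\Phi\in W^{1,1}_{\rm loc}$ satisfies $\nabla\Phi\in L^{r'}_{\omega^{1-r'}}$, then $\int Y\cdot\nabla\Phi\dx=0$.
\end{lemma}

\begin{proof}
Let $\chi_R$ be a standard cut-off between $B_R$ and $B_{2R}$, and let $\Phi_R$ be the mean of $\Phi$ over $U=B_{2R}\setminus B_R$. On $U$ we have $|\Phi-\Phi_R|\le cR\,M(1_U|\nabla\Phi|)$. Hence $\nabla(\chi_R(\Phi-\Phi_R))\to\nabla\Phi$ in $L^{r'}_{\omega^{1-r'}}$ as $R\to\infty$. Mollifications converge in this space too, since they are dominated by the maximal function. So it suffices to consider $\Phi\in C_c^\infty$.
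\end{proof}

Let $\Delta\Gamma=\delta_0$. The components of the Biot--Savart field of $J\in\Jcal$ are $\sum_i\partial_i\Gamma*J_{ij}$, and $\curl F=J$, $\Div F=0$. We use the splitting
\begin{equation}\label{split}
\nabla\Gamma=K_\rho+K^\rho,\qquad K_\rho:=\chi(\cdot/\rho)\nabla\Gamma,
\end{equation}
where $\chi\in C_c^\infty(B_1)$ equals $1$ near the origin. It shows that $F\in L^1+L^2$.

\begin{lemma}\label{BiotSavart}
Let $J\in\Jcal$ have the Biot--Savart field $F$.
\begin{enumerate}
\item[(a)] If $H\in L^r$, $1<r<n$, and $\curl H=J$, then $H=\nabla u+F$ with $\|u\|_{\frac{nr}{n-r}}+\|\nabla u\|_r+\|F\|_r\le c(n,r)\|H\|_r$.
\item[(b)] If $J^k\rightharpoonup^*J$, then the Biot--Savart fields satisfy $F^k\to F$ in $L^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $H-\Qcal H-F$ is harmonic and lies in $L^r+L^1+L^2$, so it vanishes. This and Sobolev's inequality give (a). For (b), note that $\|K_\rho\|_1\le c\rho$, while $K^\rho\in C_0$, so that $K^\rho*J^k\to K^\rho*J$ pointwise and boundedly.
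\end{proof}

Fix a real Schwartz function $\psi$ whose Fourier transform is supported in $B_1$ and equals $1$ on $B_{1/2}$. Put $\psi_j=2^{jn}\psi(2^j\cdot)$. From now on $F_j:=(\psi_{j+1}-\psi_j)*F$, $j\in\mathbb Z$, denote the Littlewood--Paley pieces of $F$. We need the following refinement of \eqref{BBineq}, due to Stolyarov \cite{St}, in the form given by Hernandez, Rai\c t\u a and Spector \cite[Theorem~1.1]{HRS}.

\begin{theorem}\label{Besov}
For $n\ge3$, $1<r<\infty$ and $J\in\Jcal$,
\[
\sum_{j\in\mathbb Z}2^{j(1-n/r')}\|F_j\|_{r,1}\le c(n,r)\|J\|.
\]
\end{theorem}

The cited theorem bounds $\sum_j\|(\psi_{j+1}-\psi_j)*I_{n/r'}J\|_{r,1}$ by $c\|J\|_1$. Here $I_a$ is the Riesz potential, and $J\in L^1$ is annihilated by a first order cocancelling operator. The exterior derivative on $2$-forms is such an operator for $n\ge3$. The field $2^{j(1-n/r')}F_j$ is the convolution of the $j$-th term with a kernel whose $L^1$ norm is independent of $j$. Measures are reached by mollification and Fatou's lemma.

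The case $r=n'$ shows that $F=\sum_jF_j$, with absolute convergence in $L^{n'}$. We approximate $J$ by
\begin{equation}\label{approx}
J^N:=\psi_N*J\in\Jcal,\qquad F^N=\psi_N*F=\sum_{j<N}F_j\in L^{n'}\cap L^\infty .
\end{equation}
Then $\|J^N\|\le c\|J\|$ and $J^N\rightharpoonup^*J$. For $n'<p<n$ and under \eqref{A1}--\eqref{A3}, the Browder--Minty theorem in $\dot W^{1,p}$ gives an energy solution $H^N=\nabla u^N+F^N$ with datum $J^N$.

Next we turn to linear equations. Let $\Mcal$ be the class of measurable matrix fields with $A\xi\cdot\xi\ge\Lambda^{-2}|\xi|^2$ and $|A\xi|\le3\Lambda|\xi|$. For measurable fields $H$ and $G$,
\begin{equation}\label{matrix}
G\cdot H\ge\Lambda^{-2}|H|^2,\ \ |G|\le\Lambda|H|\quad\Longrightarrow\quad G=AH\ \text{ for some }A\in\Mcal.
\end{equation}
Indeed, take $A=(b\cdot e)I+b\otimes e-e\otimes b$ with $e=H/|H|$ and $b=G/|H|$, and take $A=I$ where $H=0$.

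By the De Giorgi--Nash theorem \cite[Chapter~8]{GT} and the inequalities of Caccioppoli and Poincar\'e, there is $\alpha=\alpha(n,\Lambda)\in(0,\frac12]$ such that every weak solution $\Phi\in W^{1,2}(B_R)$ of $\Div(A\nabla\Phi)=0$ with $A\in\Mcal$ satisfies
\begin{equation}\label{DG}
\Big(\fint_{B_\rho}|\nabla\Phi|^2\dx\Big)^{\frac12}\le c(n,\Lambda)\Big(\frac\rho R\Big)^{\alpha-1}\fint_{B_R}|\nabla\Phi|\dx,\qquad \rho\le\frac R2 .
\end{equation}
For $G\in L^2$ let $T_AG=\nabla\Phi\in L^2$ be defined by $\Div(A\nabla\Phi)=\Div G$. By Meyers' theorem \cite{Me} there is $\eta=\eta(n,\Lambda)\in(0,\frac1{8n}]$ such that $T_A$ extends to $L^r$, with norm at most $c(n,\Lambda)$, whenever
\begin{equation}\label{range}
\Big|\frac1r-\frac12\Big|\le\eta .
\end{equation}
The identities $T_A^*=T_{A^t}$, $T_A=T_A\Qcal$ and $T_A(A\nabla u)=\nabla u$ extend to this range by density.

The last tool is a special case of the stability theorem of Iwaniec and Sbordone \cite{IS}.

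\begin{lemma}\label{ISlemma}
Let $\mu$ be a $\sigma$-finite measure, and let $T$ be a linear operator of norm at most $K$ on $L^r(\mu;\mathbb C^n)$ for all $r$ in \eqref{range}. If $|\frac1p-\frac12|\le\frac\eta2$, $Y\in L^{p'}(\mu)$ and $TY=0$, then $G=|Y|^{p'-2}Y$ satisfies
\[
\|TG\|_{L^p(\mu)}\le c(\eta)K|p-2|\,\|G\|_{L^p(\mu)}.
\]
\end{lemma}

\section{Weights adapted to the current}\label{s3}

Let $0\ne J\in\Jcal$. Put $\varrho(x)=(1+|x|)^{-n-1}$ and
\[
g_j:=2^{jn}\varrho(2^j\cdot)*|F_j|,\qquad w_j:=2^{-j}g_j,\qquad g:=\sum_jg_j,\qquad w:=\sum_jw_j .
\]
The field $F_j$ is reproduced by convolution with a Schwartz kernel at scale $2^{-j}$, and $|\nabla\varrho|\le c\varrho$. Therefore
\begin{equation}\label{gj}
|F_j|\le cg_j,\qquad|\nabla g_j|\le c2^jg_j,\qquad\|g_j\|_{r,1}\le c(n,r)\|F_j\|_{r,1}.
\end{equation}
Indices with $F_j=0$ are omitted below. Clearly $w>0$. Theorem~\ref{Besov} with $r=\frac n{n-2}$ and $r=n'$ gives
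\begin{equation}\label{gw}
\|w\|_{\frac n{n-2}}+\|g\|_{n'}\le c\|J\|,\qquad|F|+|F^N|+|\nabla w|\le cg .
\end{equation}
The functions $g$ and $w$ do not depend on $p$. For $J=0$ we set $w=0$.

\begin{lemma}[The weight for $p<2$]\label{weight1}
Let $n'<p<2$ and let $\gamma,s$ be as in \eqref{gamma}. Put $\delta=\frac12\min\{\gamma,1-\gamma\}$ and
\[
\phi_k(\lambda):=\lambda^{-\gamma}\min\{2^{-k}\lambda,2^k/\lambda\}^\delta,\qquad k\in\mathbb Z .
\]
Then each $\phi_k$ is $\delta$-admissible, and
\begin{equation}\label{w1}
\sum_k\Big(\int g^p\phi_k(w)\dx\Big)^{\frac1s}\le c\|J\|,\qquad\int g^pw^{-\gamma}\dx\le c\|J\|^s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda\phi_k'/\phi_k=-\gamma\pm\delta\in[\delta-1,-\delta]$, which is admissibility. Fix a point where $w<\infty$ and put $a=\sup_j2^{jp}w_j^{p-\delta}$. Then
\[
g_j=2^jw_j\le\min\big\{2^jw,\ 2^j(2^{-jp}a)^{\frac1{p-\delta}}\big\}.
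\]
The first bound increases geometrically in $j$, the second decreases geometrically, and they agree when $2^{jp}=aw^{\delta-p}$. Splitting the sum there, as in Hedberg's inequality \cite{He}, we get $g^p\le caw^\delta$. Since $w_j\le w$ and $\lambda^\delta\phi_k(\lambda)$ is nonincreasing,
\[
g^p\phi_k(w)\le c\sup_j2^{jp}w_j^{p-\delta}\,w^\delta\phi_k(w)\le c\sum_j2^{jp}w_j^p\phi_k(w_j).
\]
Put $a_{jl}=2^{jp/s}\,2^l\,|\{2^l\le w_j<2^{l+1}\}|^{1/s}$. Integrating and using $s>1$, we find
\[
\Big(\int g^p\phi_k(w)\dx\Big)^{\frac1s}\le c\Big(\sum_{j,l}2^{-\delta|k-l|}a_{jl}^s\Big)^{\frac1s}\le c\sum_{j,l}2^{-\delta|k-l|/s}a_{jl}.
\]
By \eqref{gj}, $\sum_la_{jl}\le c2^{jp/s}\|w_j\|_{s,1}\le c2^{j(p/s-1)}\|F_j\|_{s,1}$. Moreover
\[
\frac ps-1=\frac{(n-1)p-n}{n-p}=1-\frac n{s'} .
\]
Summation over $k$ and Theorem~\ref{Besov} with $r=s$ give the first inequality in \eqref{w1}. The second follows because $\lambda^{-\gamma}\le c\sum_k\phi_k(\lambda)$ and $s>1$.
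\end{proof}

At $p=2$ we would have $\gamma=s=1$, and both admissibility and Theorem~\ref{Besov} would be lost. For $p\ge2$ we use Riesz potentials instead.

\begin{lemma}[The weight for $p\ge2$]\label{weight2}
Let $2-\alpha<p'\le2$ and $t=\frac n{n-p'}$. There is $W\in\Wcal$ such that
\[
\int g^pW^{1-p}\dx+\|W\|_{t,1}\le c\|J\| .
\]
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=\frac1t+\frac{2-\alpha}n$. Since $p'>2-\alpha$, we have $r>1$. Fix $\kappa\in(\frac1r,1)$, and then fix $q$ with
\[
1<q<\min\{\kappa r,\ p-\kappa(p-1)\}.
\]
Put $b_j=2^{j(1-n/q')}\|g_j\|_q$. By \eqref{gj} and Theorem~\ref{Besov}, $\sum_jb_j\le c\|J\|$.

Define $G_j$ by $g_j(x)=b_j2^{j(n-1)}G_j(2^jx)$. Then $\|G_j\|_q=1$ and $|\nabla G_j|\le cG_j$. So the values of $G_j$ on any unit ball are comparable, and $G_j\le c$. The function $V_j:=|\cdot|^{-\beta}*G_j^\kappa$ therefore satisfies $G_j^\kappa\le cV_j$, and
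\[
\int G_j^pV_j^{1-p}\dx\le c\int G_j^{p-\kappa(p-1)}\dx\le c .
\]
Further, $V_j$ is a Riesz potential of order $n-\beta=2-\alpha$, and $G_j^\kappa$ is bounded in $L^{q/\kappa}\cap L^\infty$ with $q/\kappa<r$. Hence $\|V_j\|_{t,1}\le c\|G_j^\kappa\|_{r,1}\le c$.

Now put $W_j(x)=b_j2^{j(n-p')}V_j(2^jx)$. Since $(n-1)p-(n-p')(p-1)=n$ and $n-p'=n/t$, a change of variables gives
\[
\int g_j^pW_j^{1-p}\dx+\|W_j\|_{t,1}\le cb_j .
\]
Thus $W:=\sum_jW_j$ belongs to $\Wcal$ and $\|W\|_{t,1}\le c\|J\|$. H\"older's inequality for sums yields $g^pW^{1-p}\le\sum_jg_j^pW_j^{1-p}$, which completes the proof.
\end{proof}

\begin{lemma}\label{Muck}
Let $W\in\Wcal$ and $2\le p\le2+\frac1{2n}$. Then $W^{1-p}\in\Acal_r$ for all $r$ in \eqref{range}, with a constant depending only on $n$.
\end{lemma}

\begin{proof}
We have $\beta n'\le(n-\frac32)n'<n$. So for every ball $B$ and every $y$,
\[
\Big(\fint_B|x-y|^{-\beta n'}\dx\Big)^{\frac1{n'}}\le c(n)\inf_{x\in B}|x-y|^{-\beta}.
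\]
By Minkowski's inequality the same bound holds with $W$ in place of $|\cdot-y|^{-\beta}$. Hence $W^\theta\in\Acal_1$ for $0<\theta\le n'$. In the range \eqref{range} we have $r\ge2-\frac1{2n}$, so $\theta:=\frac{p-1}{r-1}\le\frac{2n+1}{2n-1}\le n'$. Therefore $W^{1-p}=(W^\theta)^{1-r}\in\Acal_r$.
\end{proof}

\section{Uniform a priori estimates}\label{s4}

The first estimate uses a test function of Boccardo--Gallou\"et type \cite{BG} in which the constant level is replaced by the function $w$.

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
We may assume that the right hand side of \eqref{apri1} is finite. For $L>1$ put $w_L=\min\{w,L\}+1/L$. Since $\phi(w)\ge\phi(L)$ on $\{w\le L\}$, we have $\nabla w_L\in L^p$. Let $v=|u|+w_L$ and $\Phi=u\phi(v)$. Then
\[
\nabla\Phi=m_1\nabla u+m_2\nabla w_L,\qquad m_1=\phi(v)+|u|\phi'(v),\quad m_2=u\phi'(v).
\]
Admissibility gives $-(1-\delta)\phi(v)\le v\phi'(v)\le0$. Hence
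\[
\delta\phi(v)\le m_1\le\phi(v),\qquad|m_2|\le\phi(v)\le\phi(1/L).
\]
In particular $\nabla\Phi\in L^p$, and $\int S(\cdot,H)\cdot\nabla\Phi\dx=0$ by Lemma~\ref{test} with $\omega=1$. We insert $\nabla u=H-F$ and use \eqref{A1}--\eqref{A2} to get
\[
\frac\delta\Lambda\int|H|^p\phi(v)\dx\le\Lambda\int|H|^{p-1}\big(|F|+|\nabla w_L|\big)\phi(v)\dx .
\]
Both sides are finite. On $\{w\le L\}$ we have $\phi(v)\le\phi(w)$. Elsewhere $\phi(v)\le\phi(L)$ and $\nabla w_L=0$. So Young's inequality gives
\[
\int|H|^p\phi(|u|+w_L)\dx\le C\int\big(|F|^p+|\nabla w|^p\big)\phi(w)\dx+C\phi(L)\|F\|_p^p
\]
with $C=C(p,\Lambda,\delta)$. As $L\to\infty$ we have $\phi(L)\to0$, and Fatou's lemma gives \eqref{apri1}.
\end{proof}

The second estimate starts from the linear case.

\begin{lemma}\label{linear}
Let $A\in\Mcal$ and $W\in\Wcal$, and let $r\le2$ satisfy \eqref{range}. Then, with $c=c(n,\Lambda)$,
\begin{align}
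\int|T_AG|^rW\dx&\le c\int|G|^rW\dx&&\text{for bounded, compactly supported }G,\label{lin1}\\
\int|T_AG|^{r'}W^{1-r'}\dx&\le c\int|G|^{r'}W^{1-r'}\dx&&\text{for }G\in L^{r'}.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{lin1} is linear in $W$, and for constant $W$ it is Meyers' estimate. By Tonelli's theorem and the translation invariance of $\Mcal$, it suffices to treat $W=|x|^{-\beta}$. Let $U_l=\{2^l\le|x|<2^{l+1}\}$ and $G_l=G1_{U_l}$. For all $k$ and $l$ we have $\|T_AG_l\|_{L^r(U_k)}\le c\|G_l\|_r$. In $B_{2^l}$ the field $T_AG_l$ is the gradient of a weak solution of the homogeneous equation. So for $k\le l-2$, \eqref{DG} and H\"older's inequality give
\[
\|T_AG_l\|_{L^r(U_k)}\le c\,2^{-(l-k)(\frac nr-1+\alpha)}\|G_l\|_r .
\]
Since $r\le2$, we have
\[
\frac nr-1+\alpha-\frac\beta r=\frac{2-\alpha}r-1+\alpha\ge\frac\alpha2\qquad\text{and}\qquad\frac\beta r\ge\frac\alpha2 .
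\]
Consequently
\[
2^{-k\beta/r}\|T_AG\|_{L^r(U_k)}\le c\sum_l2^{-\alpha|k-l|/2}\,2^{-l\beta/r}\|G_l\|_r ,
\]
and Young's inequality for convolutions in $\ell^r$ proves \eqref{lin1}.

Now let $G\in L^{r'}$, and let $G'$ be bounded with compact support. By \eqref{lin1} for $A^t$,
\[
\Big|\int T_AG\cdot G'\dx\Big|=\Big|\int G\cdot T_{A^t}G'\dx\Big|\le c\|G\|_{L^{r'}_{W^{1-r'}}}\|G'\|_{L^r_W}.
\]
Taking the supremum over $G'$ gives \eqref{lin2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
In this proof constants depend only on $n$ and $\Lambda$. We require $\epsilon\le\min\{\eta,\alpha\}$. Then $|\frac1p-\frac12|\le\frac\eta2$ and $p'>2-\alpha$, so Lemmas~\ref{ISlemma}, \ref{weight2} and \ref{Muck} are available, and so is Lemma~\ref{linear} with $r=p'$. By monotone convergence it suffices to prove \eqref{apri2} for $W+\tau$ with $\tau>0$. We may thus assume that $\omega:=W^{1-p}$ is bounded. Then $H\in L^p_\omega$ and $Y:=S(\cdot,H)\in L^{p'}_\omega$.

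Put $G=|Y|^{p'-2}Y$. Since $1<p'\le2$, \eqref{A1}--\eqref{A2} imply
\[
|G|\le\Lambda^{p'-1}|H|\le\Lambda|H|,\qquad G\cdot H\ge\Lambda^{p'-3}|H|^2\ge\Lambda^{-2}|H|^2 .
\]
By \eqref{matrix}, $G=AH$ with $A\in\Mcal$. Therefore
\[
\nabla u=T_A(A\nabla u)=T_A(G-AF)=T_A(\Qcal G-AF).
\]
The equation says that $\Qcal Y=0$. By Lemma~\ref{Muck}, $\Qcal$ is bounded on $L^r_\omega$ in the range \eqref{range}, uniformly in $W$. Lemma~\ref{ISlemma} with $\mathrm d\mu=\omega\dx$ gives $\|\Qcal G\|_{L^p_\omega}\le c(p-2)\|H\|_{L^p_\omega}$. Together with \eqref{lin2} we obtain
\[
\|H\|_{L^p_\omega}\le\|\nabla u\|_{L^p_\omega}+\|F\|_{L^p_\omega}\le c_1(p-2)\|H\|_{L^p_\omega}+c\|F\|_{L^p_\omega}.
\]
With $\epsilon:=\min\{\eta,\alpha,\frac1{2c_1}\}$ the first term can be absorbed.
\end{proof}

We now insert the weights of Section~\ref{s3}.

\begin{corollary}\label{energy}
Let $n'<p<2+\epsilon$ and assume \eqref{A1}--\eqref{A2}. Every energy solution of \eqref{EQ} satisfies \eqref{main}. If $p<2$, then also $\Ecal(H)\le c\big(\|J\|^s+\|J\|^{\frac n{n-2}}\big)$.
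\end{corollary}

\begin{proof}
By Lemma~\ref{BiotSavart}, $H=\nabla u+F$ with $\nabla u,F\in L^p$ and $u\in L^{np/(n-p)}$. If $J=0$, testing with $u$ gives $H=0$, and $\Ecal(0)=0$ by taking $v=\tau e^{-|x|}$ with $\tau\to0$. So let $J\ne0$.

If $p\ge2$, take $W$ from Lemma~\ref{weight2}. Since $\frac1p+\frac1{tp'}=\frac1{n'}$, H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{Lorentz}
\|H\|_{n',1}\le c\Big(\int|H|^pW^{1-p}\dx\Big)^{\frac1p}\|W\|_{t,1}^{\frac1{p'}} .
\end{equation}
By \eqref{apri2}, \eqref{gw} and Lemma~\ref{weight2}, the right hand side is at most $c\|J\|$.

If $p<2$, put $v=|u|+w$ and $U_k=\{2^k<v\le2^{k+1}\}$, and define $e_k\ge0$ by
\[
e_k^s=2^{-k\gamma}\int_{U_k}\big(|H|^p+|\nabla v|^p\big)\dx .
\]
We have $|\nabla v|\le|H|+cg$ and $\phi_k(v)\le\phi_k(w)$, and $2^{-k\gamma}\le c\phi_k(v)$ on $U_k$. So \eqref{apri1} and \eqref{gw} give $e_k^s\le c\int g^p\phi_k(w)\dx$. By Lemma~\ref{weight1},
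\begin{equation}\label{ek}
\sum_ke_k\le c\|J\| .
\end{equation}
The superlevel sets of $v$ have finite measure. Sobolev's inequality for $\min\{(v-2^{k-1})_+,2^{k-1}\}$ therefore gives $2^{kp}|U_k|^{1-p/n}\le c2^{k\gamma}e_{k-1}^s$. By \eqref{gamma} this means
\[
|U_k|\le c\,(2^{-k}e_{k-1})^{\frac n{n-2}} .
\]
Hence $\|v\|_{n/(n-2)}\le c\|J\|$, which together with \eqref{ek} proves the bound for $\Ecal(H)$. Finally, $\frac n{n-2}(\frac1{n'}-\frac1p)=\frac\gamma p$, and so
\[
\|H1_{U_k}\|_{n',1}\le c\|H1_{U_k}\|_p|U_k|^{\frac1{n'}-\frac1p}\le c\,e_k^{s/p}e_{k-1}^{\gamma/p}\le c(e_k+e_{k-1}).
\]
We sum over $k$ and use \eqref{ek} to obtain \eqref{main}.
\end{proof}

\section{Existence of a solution}\label{s5}

In both ranges of $p$ the weak limit $\overline S$ of the fluxes is identified by the pointwise form of Minty's argument. If
\begin{equation}\label{Minty}
\big(\overline S(x)-S(x,\zeta)\big)\cdot\big(H(x)-\zeta\big)\ge0
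\end{equation}
for all $\zeta$ in a dense set, then $\overline S(x)=S(x,H(x))$. Indeed, \eqref{Minty} then holds for all $\zeta$, and we can take $\zeta=H(x)-\tau\xi$, divide by $\tau$ and let $\tau\downarrow0$.

For $p\ge2$ we derive \eqref{Minty} as in \cite{BS}, from the following special case of \cite[Theorem~2.6]{BDS}.

\begin{theorem}[weighted biting div--curl lemma]\label{biting}
Let $B$ be a ball and $\omega\in\Acal_p\cap\Acal_{p'}$. Suppose that $\nabla u^k\rightharpoonup a$ in $L^p_\omega(B)$, $Y^k\rightharpoonup Y$ in $L^{p'}_\omega(B)$ and $\Div Y^k=0$. Then there are a subsequence and increasing measurable sets $E_i\subset B$ with $|B\setminus E_i|\to0$ such that $Y^k\cdot\nabla u^k\,\omega\rightharpoonup Y\cdot a\,\omega$ in $L^1(E_i)$ for every $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1} for $p\ge2$]
The assertion on energy solutions is Corollary~\ref{energy}. For the existence we may assume $J\ne0$. Let $W$ be the weight of Lemma~\ref{weight2} for $J$, and put $\omega=W^{1-p}$. By Lemma~\ref{Muck}, $\omega\in\Acal_p\cap\Acal_{p'}$. Let $H^N=\nabla u^N+F^N$ be energy solutions for the data \eqref{approx}. By \eqref{gw} and dominated convergence, $F^N\to F$ in $L^p_\omega$. By \eqref{apri2}, $\int|H^N|^p\omega\dx\le c\|J\|$. So along a subsequence
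\[
H^N\rightharpoonup H\quad\text{in }L^p_\omega,\qquad S(\cdot,H^N)\rightharpoonup\overline S\quad\text{in }L^{p'}_\omega .
\]
Then $\curl H=J$, $\Div\overline S=0$ and $\int|H|^p\omega\dx\le c\|J\|$. Thus $H$ has finite weighted energy, and \eqref{main} follows from \eqref{Lorentz}.

Apply Theorem~\ref{biting} on an arbitrary ball. Since $F^N$ converges strongly, we get for each $\zeta\in\mathbb Q^n$
\[
\big(S(\cdot,H^N)-S(\cdot,\zeta)\big)\cdot(H^N-\zeta)\,\omega\rightharpoonup\big(\overline S-S(\cdot,\zeta)\big)\cdot(H-\zeta)\,\omega\quad\text{in }L^1(E_i).
\]
The left hand side is nonnegative and $\omega>0$ almost everywhere. Hence \eqref{Minty} holds almost everywhere, and $\overline S=S(\cdot,H)$.
\end{proof}

For the rest of this section let $n'<p<2$. The weight now depends on the solution, so we compare two solutions directly. We test with a truncated difference as in \cite{B6}, and cut it off on a level set of the maximal function of the weight. Young's inequality and \eqref{gamma} give
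\begin{equation}\label{Young}
|\xi|^{n'}\le|\xi|^pv^{-\gamma}+v^{\frac n{n-2}}\qquad(\xi\in\R^n,\ v>0).
\end{equation}
So a solution with $\Ecal(H)<\infty$ lies in $L^{n'}$, and $H=\nabla u+F$ with $u\in L^{n/(n-2)}$ by Lemma~\ref{BiotSavart}. We abbreviate
\[
D(x,\xi,\zeta):=(S(x,\xi)-S(x,\zeta))\cdot(\xi-\zeta)\ge0 .
\]

\begin{lemma}[Comparison]\label{compare}
For $i=1,2$ let $H^i=\nabla u^i+F^i$ be a distributional solution with datum $J^i$ and $\Ecal(H^i)+\|J^i\|\le E$. Let $w^i$ be the function associated with $J^i$ in Section~\ref{s3}, and put $z=u^1-u^2$. Then there is a function $\bar v\ge w^1+w^2$ with $\|\bar v\|_{n/(n-2)}\le C$ such that
\begin{equation}\label{comp}
\begin{split}
&\int_{\{|z|<\tau,\ \bar v\le L\}}D(x,H^1,H^2)\chi\dx\\
&\qquad\le CL^{\gamma/p'}\Big(\|(F^1-F^2)\chi\|_{L^p(\{\bar v\le2L\})}+\tau\|\nabla\chi\|_p\Big)+C\tau L^{\gamma-1}
\end{split}
\end{equation}
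for all $\tau,L>0$ and all $\chi\in C_c^\infty$ with $0\le\chi\le1$, and also for $\chi\equiv1$. Here $C=C(n,p,\Lambda,E)$.
\end{lemma}

\begin{proof}
Choose $v^i$ for which the integral defining $\Ecal(H^i)$ is at most $E+1$. Put $v=v^1+v^2+w^1+w^2$. By \eqref{gw} and \eqref{w1},
\[
\|v\|_{\frac n{n-2}}+\int\big(|H^i|^p+|F^i|^p+|\nabla v|^p\big)v^{-\gamma}\dx\le C .
\]
Let $\bar v=Mv$ and $\omega=\bar v^{-\gamma}$. Then $\bar v\ge v$ almost everywhere and $\|\bar v\|_{n/(n-2)}\le C$. Since $\gamma=p-s<p-1$, we have $\bar v^{\gamma/(p-1)}\in\Acal_1$. Hence $\omega\in\Acal_p\subset\Acal_{p'}$, with a constant depending only on $n$ and $p$.

By \eqref{Young}, $\nabla v\in L^{n'}$. As $M$ is sublinear and commutes with translations, $\bar v\in W^{1,1}_{\rm loc}$ and $|\nabla\bar v|\le M|\nabla v|$; see Kinnunen \cite{Ki}. The boundedness of $M$ on $L^p_\omega$ and the inequality $\omega\le v^{-\gamma}$ now give
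\[
\int\big(|H^i|^p+|F^i|^p+|\nabla\bar v|^p\big)\omega\dx\le C .
\]
Thus the divergence free field $Y=S(\cdot,H^1)-S(\cdot,H^2)$ lies in $L^{p'}_\omega$, and
\begin{equation}\label{sublevel}
\int_{\{\bar v\le2L\}}\big(|Y|^{p'}+|\nabla z|^p+|\nabla\bar v|^p\big)\dx\le CL^\gamma .
\end{equation}
Put $z_\tau=\max\{-\tau,\min\{z,\tau\}\}$, $\vartheta=\min\{1,(2-\bar v/L)_+\}$ and $\Phi=z_\tau\vartheta\chi$. By \eqref{sublevel}, $\nabla\Phi\in L^p$. It vanishes almost everywhere on $\{\bar v>2L\}$, so $\nabla\Phi\in L^p_{\omega^{1-p}}$. Lemma~\ref{test} with $r=p'$ gives $\int Y\cdot\nabla\Phi\dx=0$. Since $\nabla z=(H^1-H^2)-(F^1-F^2)$, it follows that
\[
\int_{\{|z|<\tau\}}D(x,H^1,H^2)\vartheta\chi\dx\le\int_{\{\bar v\le2L\}}|Y|\Big(|F^1-F^2|\chi+\tau|\nabla\chi|+\frac\tau L|\nabla\bar v|\Big)\dx .
\]
H\"older's inequality and \eqref{sublevel} yield \eqref{comp}.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
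Let $J^k\rightharpoonup^*J$ in $\Jcal$, and let $H^k$ be distributional solutions with data $J^k$ and $\Ecal(H^k)\le E$. Then a subsequence converges weakly in $L^{n'}$ to a distributional solution $H$ with datum $J$ and $\Ecal(H)\le c(1+E)$. If $S$ is strictly monotone, the subsequence converges in $L^q_{\rm loc}$ for all $q<n'$.
\end{lemma}

\begin{proof}
Write $H^k=\nabla u^k+F^k$, and choose $v^k$ for which the integral defining $\Ecal(H^k)$ is at most $E+1$. By \eqref{Young} and Lemma~\ref{BiotSavart}, the fields $H^k,\nabla u^k,\nabla v^k$ are bounded in $L^{n'}$, and $u^k,v^k$ are bounded in $L^{n/(n-2)}$. We pass to a subsequence such that $H^k\rightharpoonup H$ in $L^{n'}$, $u^k$ converges in $L^1_{\rm loc}$, and $v^k\to v$ in $L^1_{\rm loc}$ and almost everywhere. We may also assume that $H^k$ generates a Young measure $(\nu_x)$, see \cite{Ba}. As $S(\cdot,H^k)$ is bounded in $L^{n'/(p-1)}$, it converges weakly to a field $\overline S$, and
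\[
H(x)=\int\xi\dd\nu_x(\xi),\qquad\overline S(x)=\int S(x,\xi)\dd\nu_x(\xi).
\]
Clearly $\curl H=J$ and $\Div\overline S=0$.

Let $v_0=e^{-|x|}$. The functions $(v^k+v_0)^{-\gamma/p}$ are locally uniformly bounded and converge almost everywhere. Their products with $H^k$ and $\nabla v^k$ are bounded in $L^p$, and so converge weakly in $L^p$ to the products of the limits. Using $v+v_0$ in the definition of $\Ecal(H)$, we get $\Ecal(H)\le c(1+E)$ by lower semicontinuity.

It remains to identify $\overline S$. Fix a ball $B$ and a cut-off $\chi$ equal to $1$ on $B$. We apply Lemma~\ref{compare} to the pair $H^k,H^l$; the constants do not depend on $k$ and $l$. Fix $m\in(p,2)$. Lemma~\ref{weight1} with $m$ in place of $p$ gives
\[
\int_{\{w^k\le2L\}}|F^k|^m\dx\le CL^{\gamma(m)} .
\]
Since $\bar v\ge w^k+w^l$, the difference $F^k-F^l$ is bounded in $L^m(\{\bar v\le2L\})$ for fixed $L$. It tends to zero in $L^1_{\rm loc}$ by Lemma~\ref{BiotSavart}(b). By interpolation, the norm of $(F^k-F^l)\chi$ in \eqref{comp} tends to zero as $k,l\to\infty$. Moreover $|B\cap\{|z|\ge\tau\}|\to0$ and $|\{\bar v>L\}|\le CL^{-n/(n-2)}$. Hence
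\[
\limsup_{k,l\to\infty}\int_B\min\{1,D(x,H^k,H^l)\}\dx\le C(L,\chi)\,\tau+CL^{-\frac n{n-2}} .
\]
Letting $\tau\to0$ and then $L\to\infty$ shows that the left hand side is zero. We now pass to the limit first in $l$ and then in $k$ and obtain
\[
\int_B\iint\min\{1,D(x,\xi,\zeta)\}\dd\nu_x(\xi)\dd\nu_x(\zeta)\dx=0 .
\]
So for almost every $x$,
\[
S(x,\xi)\cdot\xi+S(x,\zeta)\cdot\zeta=S(x,\xi)\cdot\zeta+S(x,\zeta)\cdot\xi\qquad\nu_x\otimes\nu_x\text{-almost everywhere}.
\]
The right hand side is integrable and both terms on the left are nonnegative. Integration gives $\int S(x,\xi)\cdot\xi\dd\nu_x(\xi)=\overline S(x)\cdot H(x)$. Therefore, for every $\zeta$, the integral $\int D(x,\xi,\zeta)\dd\nu_x(\xi)\ge0$ equals the left hand side of \eqref{Minty}. Hence $\overline S=S(\cdot,H)$.

If $S$ is strictly monotone, then $\nu_x\otimes\nu_x$ is carried by the diagonal, so $\nu_x$ is a Dirac mass. Then $H^k\to H$ locally in measure, and hence in $L^q_{\rm loc}$ for $q<n'$.
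\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} for $p<2$]
The assertion on energy solutions is again Corollary~\ref{energy}. By the same corollary, Lemma~\ref{compact} applies to energy solutions $H^N$ for the data \eqref{approx}. It gives a distributional solution with
\begin{equation}\label{Ebound}
\Ecal(H)\le c\big(1+\|J\|^s+\|J\|^{\frac n{n-2}}\big).
\end{equation}
Estimate \eqref{main} holds for $H^N$ uniformly in $N$, and passes to $H$ by weak lower semicontinuity of the Lorentz norm.
\end{proof}

\section{Uniqueness and stability}\label{s6}

The solutions constructed in Section~\ref{s5} have finite weighted energy. So do energy solutions, by Corollary~\ref{energy} if $p<2$ and by the choice $W=1$ if $p=2$. It remains to prove uniqueness and continuous dependence.

\begin{proof}[Proof of Theorem~\ref{T4} under \textup{(i)}]
Let $H^1,H^2$ be solutions with finite weighted energy and the same datum. For $\chi\equiv1$ the right hand side of \eqref{comp} is $C\tau L^{\gamma-1}$, which tends to zero as $L\to\infty$. Since $\tau$ is arbitrary, $D(x,H^1,H^2)=0$ almost everywhere, and so $H^1=H^2$.

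If $J^k\rightharpoonup^*J$, then $\Ecal(H[J^k])$ is bounded by \eqref{Ebound}. By Lemma~\ref{compact} and uniqueness, every subsequence of $H[J^k]$ has a further subsequence converging to $H[J]$ in $L^q_{\rm loc}$, $q<n'$. Hence the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4} under \textup{(ii)}]
Here we argue by duality. Let $H^1,H^2$ be solutions with finite weighted energy and data $J^1,J^2$. Put $H=H^1-H^2$ and $F=F^1-F^2$. The class $\Wcal$ is closed under addition. So by Lemma~\ref{weight2} there is one $W\in\Wcal$ with $H,F\in L^2_{1/W}$, and $W^{\pm1}\in\Acal_2$ by Lemma~\ref{Muck}. The field $H-F$ is a gradient. By \eqref{matrix}, $S(\cdot,H^1)-S(\cdot,H^2)=AH$ with $A\in\Mcal$, and this field is divergence free.

Let $G$ be a field with $|G|\le1_{B_R}$. Put $\nabla\Phi=T_{A^t}G$ and $Y=G-A^t\nabla\Phi$. Then $\Div Y=0$, and $\nabla\Phi,Y\in L^2_W$ by \eqref{lin1}. Lemma~\ref{test} gives $\int AH\cdot\nabla\Phi\dx=0$ and $\int Y\cdot(H-F)\dx=0$. Hence
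\begin{equation}\label{dual}
\int H\cdot G\dx=\int F\cdot Y\dx .
\end{equation}
If $J^1=J^2$, then $F=0$, and so $H=0$. This proves uniqueness.

For the stability, put $Z_{ij}(y)=\int\partial_i\Gamma(x-y)Y_j(x)\dx$. Estimate \eqref{lin1} with the weights $1$ and $|\cdot-y|^{-\beta}$ gives
\[
\|Y\|_2\le C,\qquad\int|Y(x)|^2|x-y|^{-\beta}\dx\le C(1+|y|)^{-\beta},
\]
where $C=C(n,\Lambda,R)$. Write $Z=Z_\rho+Z^\rho$ according to \eqref{split}. Since $2-2n+\beta=\alpha-n$, the Cauchy--Schwarz inequality yields
\[
|Z_\rho(y)|\le C\rho^{\alpha/2}(1+|y|)^{-\beta/2},\qquad|Z^\rho|\le C\rho^{1-n/2},\qquad|\nabla Z^\rho|\le C\rho^{-n/2}.
\]
Taking $\rho$ small shows that the functions $Z$ are equicontinuous. Taking $\rho$ large shows that they are bounded and vanish at infinity uniformly. So they lie in a compact set $\mathcal K\subset C_0(\R^n)$ that depends only on $n,\Lambda,R$. The first two bounds also hold with absolute values inside the integrals, so Fubini's theorem applies in \eqref{dual}. Taking the supremum over $G$, we get
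\[
\|H^1-H^2\|_{L^1(B_R)}\le\sup_{Z\in\mathcal K}\Big|\sum_{i,j}\int Z_{ij}\dd(J^1-J^2)_{ij}\Big| .
\]
Weak$^*$ convergence of a sequence is uniform on compact sets. Hence $J^k\rightharpoonup^*J$ implies $H[J^k]\to H[J]$ in $L^1_{\rm loc}$, and by \eqref{main} also in $L^q_{\rm loc}$ for $q<n'$.
\end{proof}

\section{A counterexample}\label{s7}

For $p>2$ a field of finite energy can decay more slowly than $|x|^{1-n}$ away from the current. We construct one with radially anisotropic coefficients of the type used by Serrin \cite{Se}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $p>2$, we can choose $\kappa\in(0,n-2)$ so close to $n-2$ that $b:=(\kappa+1)(p-1)>n-1$. Put $d=\frac b{n-1}-1>0$. For $x\ne0$ write $r=|x|$, $\theta=x/r$ and $e=e_1-\theta_1\theta$. Then $e\cdot\theta=0$ and $|e|^2+\theta_1^2=1$. Define
\[
A=d\,(I-\theta\otimes\theta)+\frac1\kappa\,\theta\otimes\theta,\qquad
S(x,\xi)=\Big(\frac{A\xi\cdot\xi}{d|e|^2+\kappa\theta_1^2}\Big)^{\frac{p-2}2}A\xi .
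\]
The map $S(x,\cdot)$ is the gradient of a strictly convex function. So it is strictly monotone and energy solutions are unique. It satisfies \eqref{A1}--\eqref{A2} for some $\Lambda$, and $S(kx,\lambda\xi)=\lambda^{p-1}S(x,\xi)$ for $k,\lambda>0$.

For $U=r^{-\kappa}\theta_1$ we compute
\[
\nabla U=r^{-\kappa-1}(e-\kappa\theta_1\theta),\qquad S(x,\nabla U)=r^{-b}(d\,e-\theta_1\theta).
\]
Since $\Div(\theta_1\theta)=-\Div e=(n-1)\theta_1/r$, we have for $x\neq0$
\[
\Div S(x,\nabla U)=r^{-b-1}\theta_1\big(b-(n-1)(d+1)\big)=0 .
\]
Put $H=\nabla U$ for $r>1$. For $r<1$ let $H(x)$ be the solution of $S(x,H(x))=-e_1$. It is a multiple of $A^{-1}e_1$ and a smooth function of $\theta$, so $H\in W^{1,1}(B_1)\cap L^\infty(B_1)$.

On the unit sphere the normal component of $S(\cdot,H)$ equals $-\theta_1$ from both sides. Hence $\Div S(\cdot,H)=0$ in $\R^n$. Further, $J:=\curl H$ is a finite measure supported in $\overline{B_1}$, so $J\in\Jcal$. Finally $H\in L^p$, because $(\kappa+1)p=b+\kappa+1>n$.

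Choose $\sigma$ with $\kappa+1<\sigma<n-1$. Then $H^k(x):=k^\sigma H(kx)$ is the energy solution with datum $J^k=\curl H^k$, and
\[
\|J^k\|=k^{\sigma+1-n}\|J\|\to0 .
\]
On the other hand, for $x\ne0$ and $k>1/|x|$,
\[
|H^k(x)|\ge\min\{1,\kappa\}\,k^{\sigma-\kappa-1}|x|^{-\kappa-1}\to\infty .\qedhere
\]
\end{proof}

\end{document}
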